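\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\title{The number of rotation words for any number of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frid and Jamet counted the words of length $n$ which code rotations of a circle cut into two intervals. We give an exact formula for every number $k$ of intervals. We then allow different intervals to carry the same letter. For every such coding, the number of words is $An^{k+2}+Bn^{k+1}+o(n^{k+1})$ with explicit $A$ and $B$. The optimal exponent in the error term is $k+\Theta$, where $\Theta$ is the supremum of the real parts of the zeros of the Riemann zeta function.
\end{abstract}

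\section{Introduction}
A slope $\alpha$ and boundaries $\beta_0<\cdots<\beta_{k-1}<\beta_k=\beta_0+1$ define the {\it rotation word} $w=w_0\cdots w_{n-1}$ over $\Z/k\Z$ by
\begin{equation}\label{e:def}
w_i=j\quad\mbox{if}\quad i\alpha\in[\beta_j,\beta_{j+1})\pmod 1 .
\end{equation}
We ask how many words appear when all these parameters vary.

For Sturmian words, where $k=2$ and one interval has length $\alpha$, the answer is $1+\sum_{p\le n}(n-p+1)\varphi(p)$, with $\varphi$ denoting Euler's function \cite{lip,mig,bp}. Akiyama \cite{aki} found two asymptotic terms of this sum and related the error to the Riemann hypothesis. Cassaigne and Frid \cite{cf} studied two intervals of prescribed lengths, and Ambro\v z, Frid, Mas\'akov\'a and Pelantov\'a \cite{afmp} estimated the number of three-interval exchange words. The closest work is that of Frid and Jamet \cite{fj}, who solved the case $k=2$ exactly and deduced the estimate $3n^4/(4\pi^2)+O(n^3\log n)$. At the other extreme, the words \eqref{e:def} in which every letter occurs once correspond to the S\'os permutations counted in \cite{bkpt}.

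In this paper we find the exact number of words \eqref{e:def} for all $k$ and $n$. We also treat arbitrary labellings of the intervals, such as binary codings by a union of several arcs. For these we obtain two asymptotic terms and the optimal error exponent, though not an exact formula.

Our plan is that of \cite{fj}: count the tuples of Sturmian words which, by Berstel and Vuillon \cite{bv}, encode rotation words, and then remove repetitions. To describe the repetitions we use lattice points in strips instead of standard words. For repeated letters, the main step is to show that a finite word almost always determines its partition. Recovering a rotation from an infinite itinerary was studied in \cite{rww}.

\section{Main statements}
Let $f_k(n)$ be the number of words \eqref{e:def}, and let $g_k(n)$ be the number of those containing all $k$ letters. Sums over $dt<n$ run over positive integers $d,t$.

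\begin{theorem}\label{t:exact}
For all $k\ge3$ and $n\ge1$,
\[
g_k(n)=k\sum_{p=1}^n\varphi(p)\left(\binom nk-\binom pk\right)
-2k\sum_{dt<n}(\varphi(d)-1)(n-dt)\binom t{k-2}
\]
and
\[
f_k(n)=k+\binom k2(f_2(n)-2)+\sum_{j=3}^k\binom kj g_j(n).
\]
\end{theorem}
Here $f_2$ is the function found in \cite{fj}. In Section \ref{s:final} we rewrite it as
\begin{equation}\label{e:f2}
f_2(n)=2n+\sum_{p=1}^n\varphi(p)\left(\binom{n-1}2-\binom{p-1}2\right)
-2\sum_{dt<n}(\varphi(d)-1)(n-dt).
\end{equation}
The case $k=n$ gives $g_n(n)=n\sum_{p<n}\varphi(p)$, in agreement with \cite{bkpt}. Some other values follow.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
$n$&4&5&6&7&8&10\\ \hline
$f_2(n)$&16&32&64&112&198&504\\
$f_3(n)$&81&225&591&1227&2541&8067\\
$f_4(n)$&248&824&2496&5704&12956&47504
\end{tabular}
\end{center}

A {\it coding} of $k\ge2$ intervals is a sequence $c=(c_j)_{j\in\Z/k\Z}$ of letters with $c_j\ne c_{j+1}$ for all $j$. This condition loses nothing, since equally labelled neighbours can be merged. Let $f_c(n)$ be the number of words $c_{w_0}\cdots c_{w_{n-1}}$ with $w$ as in \eqref{e:def}.

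The dihedral group $D_k$ consists of the $2k$ pairs $(\epsilon,s)\in\{\pm1\}\times\Z/k\Z$, acting by $j\mapsto\epsilon j+s$. The codings $c\circ\gamma$, $\gamma\in D_k$, are {\it equivalent} to $c$, and we put $G(c)=\{\gamma\in D_k: c\circ\gamma=c\}$. An index $h$ is {\it free} if $c_{h-1}=c_{h+1}$, and $r(c)$ is the number of free indices. Deleting a non-free index gives a coding of $k-1$ intervals. Let $\partial c$ contain one representative of each equivalence class obtained in this way. Put
\[
A_k=\frac{3k}{\pi^2(k+2)(k-1)!}
\]
and, for $k\ge3$,
\[
B_c=\sum_{c'\in\partial c}\frac{A_{k-1}}{|G(c')|}
-\frac{3}{\pi^2(k+1)(k-2)!\,|G(c)|}
\left(\binom k2+\frac{2r(c)(1+\zeta(k))}k\right).
\]
For $k=2$, put $B_c=-1/3-3/(2\pi^2)$. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$.

\begin{theorem}\label{t:asym}
For every coding $c$ of $k\ge2$ intervals,
\[
f_c(n)=\frac{A_k}{|G(c)|}\,n^{k+2}+B_c\,n^{k+1}+\rho_c(n),
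\]
where
\[
\rho_c(n)=o(n^{k+1})\qquad\mbox{and}\qquad
\limsup_{n\to\infty}\frac{\log|\rho_c(n)|}{\log n}=k+\Theta .
\]
\end{theorem}
For example, the number of binary words coding the visits to a union of two arcs is
\[
f_{0101}(n)=\frac{n^6}{12\pi^2}-\left(\frac3{5\pi^2}+\frac{\pi^2}{600}\right)n^5+o(n^5).
\]
For each $c$, the bound $\rho_c(n)=O(n^{k+1/2+\varepsilon})$ for all $\varepsilon>0$ is equivalent to the Riemann hypothesis. Any bound $\Theta<1$, such as $\Theta\le7/8$ announced in \cite{qrh}, gives a power saving. No such bound is used in our proofs.

\section{Rotations and lifts}
Let $n,k\ge2$. Extend the boundaries by $\beta_{j+k}=\beta_j+1$ and put $I_j=(\beta_j,\beta_{j+1})$. After decreasing the boundaries slightly, we may assume that none of the $n$ points $i\alpha$ meets a boundary modulo 1. Put
\[
\Omega=\{0,\ldots,n-1\}\times\Z,\qquad \ell_\alpha(i,m)=i\alpha-m,
\]
and write $\bar z$ for the abscissa of a point $z$. Define $W:\Omega\to\Z$ by $W(z)=j$ if $\ell_\alpha(z)\in I_j$. Then $w_i=W(i,m)\bmod k$.

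If $0<\alpha<1$ and $w$ contains all $k$ letters, we call $W$ a {\it $k$-lift}, or a {\it lift of $w$}. Lifts differing by a constant multiple of $k$ are identified. A lift records $k$ discrete lines of a common slope, and so plays the role of a tuple of Sturmian words. It is determined by its word and a slope producing it.

Let $S(W)$ be the set of real slopes producing $W$. We have $\alpha\in S(W)$ if and only if
\begin{equation}\label{e:order}
W(z)<W(z')\ \Longrightarrow\ \ell_\alpha(z)<\ell_\alpha(z')\qquad(z,z'\in\Omega).
\end{equation}
No integer has this property. So $S(W)$ is an open subinterval of $(0,1)$ whose ends are {\it Farey fractions}, by which we mean reduced fractions in $[0,1]$ with denominator less than $n$. Consecutive Farey fractions bound a {\it Farey interval}.

\begin{lemma}\label{l:count}
The number of $k$-lifts is
\[
L_k(n)=k\sum_{p=1}^n\varphi(p)\left(\binom nk-\binom pk\right).
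\]
\end{lemma}
\pf If the points $i\alpha$ occupy $m$ positions on the circle, there are $k\binom mk$ lifts of slope $\alpha$: we choose $k$ gaps, and the one containing $\beta_0$. We have $m=n$ inside a Farey interval and $m=p$ at a Farey fraction $a/p$. Each $S(W)$ contains exactly one more Farey interval than Farey fractions. Hence
$L_k(n)=k\binom nk\sum_{p<n}\varphi(p)-k\sum_{2\le p<n}\varphi(p)\binom pk$. \eop

The group $D_k$ acts on lifts by $W\mapsto W+s$ and by $W\mapsto W^*$, where $W^*(i,m)=-W(i,i-m)$. The latter map replaces each slope $\alpha$ by $1-\alpha$. For $k\ge3$ the action is free, since it permutes the letters faithfully.

\section{Properties of strips}
The first statement is the lattice form of the theorem of S\'os \cite{sos}; see \cite[Section 2]{bkpt} for a proof using the mediant.

\begin{claim}\label{c:sos}
Let $(a_1/p,a_2/q)$ be a Farey interval, $N=p+q$ and $\alpha=(a_1+a_2)/N$. Then $n\le N<2n$, and $e=(p,a_1)$, $\tilde e=(q,a_2)$ form a basis of $\Z^2$ with $\ell_\alpha(e)=-\ell_\alpha(\tilde e)=1/N$. The function $\ell_\alpha$ is injective on $\Omega$, and neighbours in the order it defines differ by $e$, $-\tilde e$ or $e-\tilde e$.
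\end{claim}

\begin{claim}\label{c:lines}
Let $u=(t,b)$ be primitive, with $\ell_\alpha(u)\ne0$. The lattice lines parallel to $u$ meet a line $\ell_\alpha=\beta$ at abscissae forming an arithmetic progression of difference $1/|\ell_\alpha(u)|$.
\end{claim}
Indeed, these lines are given by $bx-ty\in\Z$, which for $y=x\alpha-\beta$ reads $x\ell_\alpha(u)\in t\beta+\Z$.

\medskip
A {\it strip section} of irrational slope $\alpha$ is a nonempty set $P=\{z\in\Omega:\ell_\alpha(z)\in J\}$, where $J$ is an open interval of length less than 1. Its points have distinct abscissae. The differences of points consecutive by abscissa are its {\it gap vectors}; they are primitive. The next lemma is the three gap theorem of Slater \cite{sla}, and we include a proof of the version needed.

\begin{lemma}\label{l:gaps}
The gap vectors of a strip section belong to $\{u,v,u+v\}$ for some basis $u,v$ of $\Z^2$ with $\bar u,\bar v>0$.
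\end{lemma}
\pf Write $\ell=\ell_\alpha$. Take lattice vectors $u,v$ of least positive abscissae with $0<\ell(u)<|J|$ and $-|J|<\ell(v)<0$. A lattice vector $z$ with $\bar z>0$ and $\ell(v)<\ell(z)<\ell(u)$ has $\bar z\ge\bar u+\bar v$. Indeed, if for instance $\ell(z)>0$, then $\bar z>\bar u$, and the minimality of $v$ applies to $z-u$. So the triangle $0,u,v$ contains no other lattice points, and $u,v$ is a basis.

Let $y,y+z$ be consecutive in $P$, with $z\ne u,v$ and, say, $\ell(z)>0$. Then $\bar z>\bar u$, so $y+u\notin P$, which gives $\ell(y+u)\ge\sup J$ and $\ell(z)<\ell(u)$. Hence $\bar z\ge\bar u+\bar v$, so $y+v\notin P$ and $\ell(y+v)\le\inf J$. It follows that $y+u+v\in P$, and $z=u+v$. \eop

Suppose that the same set $P$ is a strip section for two slopes $\alpha,\alpha'$. A point of $\Omega\setminus P$ {\it switches} if its value is below the interval for one slope and above the interval for the other.

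\begin{lemma}\label{l:switch}
If some point switches, then $\ell_\alpha$ and $\ell_{\alpha'}$ order $P$ oppositely, and all gap vectors of $P$ are equal.
\end{lemma}
\pf Write $\ell,\ell'$ and $J,J'$ for the two functions and intervals. We may assume that the set $Z$ of points of $\Omega$ with $\ell$ below $J$ and $\ell'$ above $J'$ is nonempty. For $z\in Z$ and $y\in P$ we have $(\alpha'-\alpha)(\bar z-\bar y)>0$. So $Z$ lies entirely to the left or entirely to the right of $P$. Take $z\in Z$ with abscissa nearest to those of $P$.

Suppose that $y,y+u\in P$ with $\ell(u),\ell'(u)>0$. One of $z\pm u$ is obtained by moving $z$ towards $P$, and it belongs to $\Omega$. If it is $z+u$, its $\ell'$-value is above $J'$, so it is not in $P$; as $\ell(z+u)<\ell(y+u)$, it lies in $Z$. If it is $z-u$, its $\ell$-value is below $J$ and $\ell'(z-u)>\ell'(y)$, so again it lies in $Z$. This contradicts the choice of $z$.

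So the orders are opposite. Since $\ell'(u)-\ell(u)=(\alpha'-\alpha)\bar u$, it follows that $\ell$ is monotone along $P$. For three consecutive points $y_1,y_2,y_3$ of $P$, the point $y_1+y_3-y_2$ lies strictly between $y_1$ and $y_3$ both in abscissa and in $\ell$-value. Thus it belongs to $P$ and equals $y_2$. \eop

\section{The case of distinct letters}
Let $k\ge3$. A word containing all $k$ letters is {\it progressive of difference $d\ge3$} if, for some letter $a$, the positions of the other letters form an arithmetic progression of difference $d$, along which these letters weakly increase or weakly decrease in the order $a+1,\ldots,a+k-1$. The word determines $a$, as the only letter whose square occurs, and hence $d$.

\begin{theorem}\label{t:prog}
A progressive word of difference $d$ has exactly $\varphi(d)$ lifts. Any other word has at most one $k$-lift.
\end{theorem}
\pf Let $W\ne W'$ be lifts of $w$, with irrational slopes $\alpha,\alpha'$ and intervals $I_j,I'_j$. The increments $W(i+1,0)-W(i,0)$ lie in $[0,k]$ and are determined modulo $k$ by $w$. So some increment is $0$ for one lift, say $W$, and $k$ for the other. The letter $a$ at this position is {\it wide}, meaning that $\alpha<|I_a|$ and $1-\alpha'<|I'_a|$.

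Let $a$ be wide, and let $bb'$ be a factor with $b,b'\ne a$. A forward step of length $\alpha$ cannot pass over $I_a$, and a backward step of length $1-\alpha'$ cannot pass over $I'_a$. In the order $a+1,\ldots,a+k-1$, this gives both $b\le b'$ and $b\ge b'$. So $b=b'$, both steps stay within one interval, and $b$ is wide as well. Applying this to both $a$ and $b$, we see that a third letter can be adjacent only to itself, which is impossible. Thus no two letters different from $a$ are adjacent.

We may assume that $a=0$. The strip sections $P=\{0<W<k\}$ and $P'=\{0<W'<k\}$ have the same set $X$ of abscissae. Each of their gap vectors $(d,b)$ is primitive, with $d\ge2$ and with $|d\alpha-b|<1$ or $|d\alpha'-b|<1$. Hence $0<b<d$. Moreover,
\begin{equation}\label{e:notr}
P'\mbox{ is not a vertical translate of }P.
\end{equation}
Otherwise we could assume $P'=P$. Two points of $P$ with different letters are ordered alike by both slopes, so no point switches by Lemma \ref{l:switch}. Then $\{W\ge k\}=\{W'\ge k\}$, which together with $w$ gives $W=W'$.

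Suppose that $X$ is not an arithmetic progression. By Lemma \ref{l:gaps}, two different gap vectors of $P$ form a basis, so they cannot have a common abscissa $d\ge2$. If there are three, the one of largest abscissa is the sum of the others. The same holds for $P'$. Hence a unimodular map $\Psi(i,m)=(i,\pm m+si)$ sends each gap vector of $P$ to the corresponding one of $P'$, and we may assume that $P'=\Psi P$. The inequalities $0<b<d$ and \eqref{e:notr} force $\Psi(i,m)=(i,i-m)$.

So $P$ is also a strip section of slope $1-\alpha'$, with the letters in the opposite order. Its gap vectors are not all equal, so no point switches between $\alpha$ and $1-\alpha'$. Take consecutive points $y,y+u$ of $P$ with different letters. Then $\ell_\alpha(u)$ and $\ell_{1-\alpha'}(u)$ have opposite signs. If $z\in P$ and $z\pm u\in\Omega$, then $z\pm u\in P$, since otherwise this point would switch. Thus every point of $P$ can be moved within $P$, by a multiple of $u$, to an abscissa in $[\bar y,\bar y+\bar u)$, that is, to $y$. Then all gap vectors equal $u$, a contradiction.

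So $X$ is a progression of some difference $d\ge2$. All gap vectors of $P$ equal one vector $(d,b)$, and the letters are monotone along $X$. By \eqref{e:notr}, different lifts have different values of $b$. Hence there are at most $\varphi(d)$ lifts, $d\ge3$, and $w$ is progressive.

Conversely, let $w$ be progressive, and let $0<b<d$ be coprime to $d$. For $\alpha$ close to $b/d$, each residue class modulo $d$ gives a tiny cluster of points $i\alpha$. Inside a cluster, $i$ increases or decreases according to the sign of $\alpha-b/d$. One of the two signs yields a lift of $w$ with gap vector $(d,b)$. \eop

\section{The case of repeated letters}
Letters can repeat only if $k\ge4$. In this section we fix a coding $c$ of $k\ge4$ intervals, take $n$ large, and write $c(W)=c_{w_0}\cdots c_{w_{n-1}}$. Implied constants depend only on $k$.

Deleting the boundaries $\beta_h,\beta_{h+1}$ and their translates turns a $k$-lift into a $(k-2)$-lift, which we call the {\it merged} lift. Two lifts are {\it $h$-twins} if they have the same merged lift and the same set $W^{-1}(h)$. If $h$ is free, twins have the same image under $c$. We shall prove that twins and symmetries account for nearly all coincidences.

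\begin{theorem}\label{t:rigid}
For all but $O(n^k\log n)$ $k$-lifts $W$, there is an index $h$ with the following property. Let $c(W)=c'(W')$, where $c'$ is a coding of $k'\le k$ intervals and $W'$ is a $k'$-lift. Then $k'=k$, and there is $\gamma\in D_k$ with $c'=c\circ\gamma$ such that either $\gamma W'=W$, or $h$ is free and $\gamma W'$ is an $h$-twin of $W$.
\end{theorem}

For each lift $W$, take the leftmost Farey interval in $S(W)$, and let $p,q,N,\alpha,e$ be as in Claim \ref{c:sos}. Choose the boundaries in $(\Z+\frac12)/N$. Write $\|x\|$ for the distance from $x$ to $\Z$, and put
\[
K=2k+4,\qquad \tau=\min\{t\ge1:\|t\alpha\|\le K/n\},\qquad \sigma=\|\tau\alpha\|.
\]
Dirichlet's theorem gives $\tau\le n/K$, and so $\sigma\ge1/N$. The lattice vector $u$ with $\bar u=\tau$ and $|\ell_\alpha(u)|=\sigma$ is primitive, by the minimality of $\tau$.

A {\it form} is a nonzero expression $\lambda=\sum_{j=0}^{k-1}m_j\beta_j$ with $m_j\in\Z$ and $\sum|m_j|\le4$. Consider a coarse and a fine degeneracy:
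\begin{itemize}
\item[(C)] two linearly independent forms satisfy $\|\lambda\|\le4K/\tau$;
\item[(F)] $p=\tau$, or $\|\tau\lambda-y\tau\alpha\|\le5K^2\tau/n$ for a form $\lambda$ and some $y\in\{0,n-1\}$.
\end{itemize}
A lift is {\it bad} if it satisfies both, and {\it good} otherwise.

\begin{lemma}\label{l:bad}
There are $O(n^k\log n)$ bad lifts.
\end{lemma}
\pf Fix $\tau$. The slope $\alpha=a/N$ satisfies $\tau a\equiv s\pmod N$ with $0<|s|\le2K$, and this congruence has at most $|s|$ solutions. So there are $O(n)$ possible slopes. At most $\tau$ of them have $p=\tau$.

Fix $\alpha$ as well, and cut the torus of boundaries $(\mathbb R/\Z)^k$ into cubes of side $1/\tau$. Two independent forms define a measure-preserving map onto $(\mathbb R/\Z)^2$, and vary by $O(1/\tau)$ on a cube. So only $O(\tau^{k-2})$ cubes meet the set (C). Each contains $O((n/\tau)^k)$ admissible tuples of boundaries.

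Only $O((n/\tau)^{k-1})$ of these tuples satisfy an inequality in (F). Indeed, when one variable of $\lambda$ varies in the cube, $\tau\lambda$ runs through an interval of length at most 4 with steps at least $\tau/N$, so the inequality holds $O(1)$ times. The total is
\[
O\Big(\sum_{\tau\le n}\tau^{k-2}\big(n(n/\tau)^{k-1}+\tau(n/\tau)^k\big)\Big)=O(n^k\log n).
\]
\eop

Now let $W$ be good and $v=c(W)=c'(W')$ as in Theorem \ref{t:rigid}. Let $p',q',N',\alpha'$ be the parameters of $W'$. Let $t\le t'$ be the two smallest of the numbers $p',q',|p'-q'|$, so that
\[
n/2\le t+t'=\max(p',q')\le n-1 .
\]
Put $D(s)=\#\{0\le i<n-s: v_i\ne v_{i+s}\}$. For $s=p',q'$, the arcs from $i\alpha'$ to $(i+s)\alpha'$ have length $1/N'$, and for $s=|p'-q'|$ they have length $2/N'$. A boundary of $W'$ lies in at most one, respectively two, of these arcs. Hence
\begin{equation}\label{e:D}
D(p'),\,D(q')\le k,\qquad D(|p'-q'|)\le2k .
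\end{equation}
The next two lemmas give a number $\eta$, depending only on $W$, such that
\begin{equation}\label{e:short}
\|t\alpha\|,\ \|t'\alpha\|\le\eta,\quad\mbox{and}\quad
|I_j|>4\eta\mbox{ for all but at most one }j\in\Z/k\Z .
\end{equation}

\begin{lemma}\label{l:coarse}
If {\rm(C)} fails, then \eqref{e:short} holds with $\eta=K/\tau$.
\end{lemma}
\pf The failure of (C) implies that $4\eta<1/2$ and that at most one interval is {\it short}, that is, of length at most $4\eta$. Call a boundary {\it thick} if it is not an end of a short interval. We first show that
\begin{equation}\label{e:period}
s\le n-\tau\mbox{ and }D(s)\le2k\quad\Longrightarrow\quad\|s\alpha\|\le\eta .
\end{equation}
Let $F$ be the function on the circle equal to $c_j$ on $I_j$. The points $i\alpha$, $0\le i<\tau$, are obtained by moving each multiple of $1/\tau$ by less than $\sigma\le1/\tau$. So every open arc of length $\eta$ contains at least $2k+1$ of them. Consequently $F(x)\ne F(x+s\alpha)$ cannot hold throughout such an arc.

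Let $\beta_j$ be thick. Then $F$ takes different constant values on the two arcs of length $\eta$ adjacent to $\beta_j$. So there must be boundaries $\beta_{j^+}$ and $\beta_{j^-}$ within $\eta$ of $\beta_j+s\alpha$ and $\beta_j-s\alpha$, respectively. If $\|s\alpha\|>\eta$, then $j^\pm\ne j$, and $\lambda_j=\beta_{j^+}-2\beta_j+\beta_{j^-}$ is a form involving $\beta_j$ with $\|\lambda_j\|\le2\eta$. If a short interval exists, its length gives a form independent of $\lambda_j$. Otherwise all $k\ge4$ forms $\lambda_j$ are defined, and they are not all proportional, since each involves at most three variables. In both cases (C) holds. This proves \eqref{e:period}.

As $t<n/2$, we obtain $\|t\alpha\|\le\eta$. Suppose that $t<\tau$. Take a lattice vector $y$ with $\bar y=t$ and $|\ell_\alpha(y)|=\|t\alpha\|$. By the minimality of $\tau$, the primitive vector in this direction has $|\ell_\alpha|>K/n$. Fix a thick boundary $\beta_j$. The segment $[t,n-1-t]$ is longer than $(K-2)n/K$. By Claim \ref{c:lines}, at least $K-2$ lattice lines parallel to $y$ meet $\ell_\alpha=\beta_j$ over this segment. On each of them take the last lattice point $z$ before the intersection. Then $z,z+y\in\Omega$, and their values lie one in $I_{j-1}$ and the other in $I_j$. The points $z$ have distinct abscissae, as their values are within $\eta$ of $\beta_j$. So $D(t)\ge K-2>2k$, contrary to \eqref{e:D}.

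Thus $t\ge\tau$ and $t'\le n-\tau$, so \eqref{e:period} applies to $t'$ too. \eop

\begin{lemma}\label{l:fine}
If {\rm(F)} fails, then \eqref{e:short} holds with $\eta=(K+1)\sigma$.
\end{lemma}
\pf The forms $\beta_{j+1}-\beta_j$ show that $|I_j|>5K^2/n\ge4\eta$ for all $j$.

Call $x\in\Z$ a {\it crossing of type} $j\in\Z/k\Z$ if the arc of length $\sigma$ between $x\alpha$ and $(x+\tau)\alpha$ contains $\beta_j$. Then $\|x\tau\alpha-\tau\beta_j\|\le\tau\sigma$. Since $(4K+4)\tau\sigma\le5K^2\tau/n$, the failure of (F) gives two facts.
\begin{itemize}
\item[(i)] Every crossing is more than $4K\tau$ away from $0$, from $n-1$, and from all crossings of other types.
\item[(ii)] If crossings $y_1,\ldots,y_4$ of types $j_1,\ldots,j_4$ satisfy $|(y_2-y_1)-(y_4-y_3)|\le4K\tau$, then $(j_1,j_3)=(j_2,j_4)$ or $(j_1,j_2)=(j_3,j_4)$.
\end{itemize}
In particular, for $0\le x<n-\tau$, we have $v_x\ne v_{x+\tau}$ exactly when $x$ is a crossing.

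By Claim \ref{c:lines}, the crossings of one type are obtained from a progression of difference $1/\sigma$ by decreasing each term by less than $\tau$. List all crossings as $\cdots<x_0<0<x_1<\cdots$. By (i), the $k$ types recur cyclically in this list, and $|x_{m+k}-x_m-1/\sigma|<\tau$ for all $m$.

We claim that $x_{k+1}<n-1$. At the left end $a_1/p$ of $S(W)$, some inequality in \eqref{e:order} becomes an equality. So there are points $z,z+e\in\Omega$ separated by a boundary $\beta_j$. Both have values within $1/(2N)<\sigma$ of $\beta_j$, and so each gives a crossing of type $j$ in $[-\tau,n-1]$. These two crossings differ, since $p\ne\tau$ means that $e$ is not parallel to $u$. By (i) they lie in $(0,n-1)$, which proves the claim.

Let $D(s)\le2k$. An {\it $s$-pair} is an ordered pair of crossings $(x,x')$ such that $x'-x-s$ is a multiple of $\tau$ of absolute value at most $K\tau$. Call a crossing $x\in[0,n-1]$ {\it movable} if $y=x+s$ or $y=x-s$ lies in $[K\tau,n-1-K\tau]$. In that case $x$ is the first, respectively second, member of an $s$-pair. Indeed, $v_{x+m\tau}$ takes one value for $-2k\le m\le0$ and another for $1\le m\le2k+1$. If $v_{y+m\tau}$ were constant on this range, we would have $D(s)>2k$.

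By (ii), if one $s$-pair has distinct types, then all $s$-pairs have the same ordered pair of types. So if crossings of three types are movable, there is an $s$-pair of equal types. Such a pair has $\|(x'-x)\alpha\|\le\sigma$, and hence $\|s\alpha\|\le\eta$.

For $s=t\le(n-1)/2$, every crossing in $[0,n-1]$ is movable, except possibly one within $K\tau$ of $(n-1)/2$. So there is a $t$-pair $(x,x')$ of equal types, and $\|t\alpha\|\le\eta$. It remains to treat $t'$.

Suppose first that $x\ne x'$. Then $t\ge1/\sigma-(K+1)\tau$, and
\[
x_k<x_0+1/\sigma+\tau<1/\sigma+\tau-4K\tau\le t-K\tau .
\]
As $t'\le n-1-t$, the crossings $x_1,\ldots,x_k$ are movable for $s=t'$. Thus $\|t'\alpha\|\le\eta$.

Suppose now that $x=x'$. Then $t=g\tau$ with $1\le g\le K$, and each of $x_1,\ldots,x_{k+1}$ contributes $g$ to $D(t)$. By \eqref{e:D}, $g=1$ and $t=\tau=|p'-q'|$. Each of the $k+1$ arcs of length $2/N'$ between $x_m\alpha'$ and $(x_m+\tau)\alpha'$, $1\le m\le k+1$, contains a boundary of $W'$. Two of them, with indices $a<b$, contain the same boundary. Then $\|(x_b-x_a)\alpha'\|=1/N'$, so $s=x_b-x_a$ is $p'$ or $q'$.

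If $(a,b)\ne(1,k+1)$, the $s$-pair $(x_a,x_b)$ has distinct types. But then $x_{a-1}$ is movable to the right or $x_{b+1}$ is movable to the left. This gives an $s$-pair with another ordered pair of types, a contradiction. So $x_a$ and $x_b$ have the same type, and $\|s\alpha\|\le\sigma$. As $t'\in\{s,s-\tau\}$, we get $\|t'\alpha\|\le2\sigma\le\eta$. \eop

\noindent{\sc Proof of Theorem \ref{t:rigid}.}
By Lemma \ref{l:bad} we may take $W$ good, so that \eqref{e:short} holds. Let $I_h$ be a shortest interval. List $\Omega$ in increasing order of $\ell_{\alpha'}$. By Claim \ref{c:sos}, neighbours differ by $\pm e_1$, $\pm e_2$ or $\pm(e_1+e_2)$, where $e_1,e_2$ is a basis with abscissae $t,t'$. By \eqref{e:short}, there is a linear map $\Psi(i,m)=(i,\epsilon m+si)$ with $\epsilon,s\in\Z$ and $|\ell_\alpha(\Psi e_1)|,|\ell_\alpha(\Psi e_2)|\le\eta$.

We have $\epsilon\ne0$. Otherwise $|\alpha-s|\le2\eta/(t+t')\le4\eta/n$, and all $n$ points $i\alpha$ lie in an arc shorter than $4\eta$. This arc meets all $k\ge4$ intervals and so contains two of them, contrary to \eqref{e:short}.

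Follow $U=W\circ\Psi$ along the list. It gains $\epsilon k$ in each period of $n$ steps. At each step it changes by $0$ or $\pm1$, or jumps over a single value congruent to $h$. The letter $c_U=c'_{W'}$ changes exactly $k'$ times per period, namely when $W'$ increases by 1. We regard a period of $U\bmod k$ as a cyclic word; it contains all $k$ residues.

Suppose that $h$ is not free. Then every change of $U$ changes $c_U$. Hence $k'=k$, and each residue forms one run. The run of $h$ lies between those of $h-1$ and $h+1$. A jump would therefore close a cycle of three runs, which is impossible. So $\epsilon=\pm1$ and $U=\epsilon W'+s_0$ for some integer $s_0$.

Suppose that $h$ is free. Replace the residues $h\pm1$ by one symbol $*$. There are now $k-1\ge3$ symbols, and the symbol changes exactly when $c_U$ does. A run of $h$ is surrounded by two different runs of $*$. Hence $k'=k$, and the runs are $*,h,*$, followed by the other $k-3$ residues, each once and thus in monotone order. During the first three runs, $U$ stays in one triple $\{h-1,h,h+1\}+km$. The remaining runs lead to the same or an adjacent triple. As $\epsilon\ne0$, we get $\epsilon=\pm1$, and some $\epsilon W'+s_0$ agrees with $U$ up to exchanges of the two outer values of a triple.

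In both cases, $W''=\epsilon W'\circ\Psi^{-1}+s_0$ has the same merged lift as $W$, and it is produced by the slope $\epsilon\alpha'+s$. This slope must then lie in $(0,1)$, so $(\epsilon,s)$ is $(1,0)$ or $(-1,1)$. Thus $W''=\gamma W'$ and $c'=c\circ\gamma$ for $\gamma=(\epsilon,s_0)$. We have $W''=W$ in the first case, and $W''$ is an $h$-twin of $W$ in the second. \eop

It remains to describe twins. Near a Farey fraction $a/p\in(0,1)$, the points $i\alpha$ form $p$ clusters, each of which is reversed when $\alpha$ passes $a/p$. As the content of $I_h$, choose a nonempty set of consecutive members of one cluster, but not the whole cluster. Put the $k-2$ boundaries other than $\beta_h,\beta_{h+1}$ in distinct gaps between clusters. Suppose that all $k$ intervals are then visited both just below and just above $a/p$. We obtain $h$-twins $W^-$ and $W^+$ with
\[
\sup S(W^-)=a/p=\inf S(W^+),
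\]
and we say that $W^+$ follows $W^-$ by an {\it $h$-move}.

\begin{lemma}\label{l:chain}
If $W$ is good and $h$ is free, then the $h$-twins of $W$ form a chain in which each follows the previous one by an $h$-move.
\end{lemma}
\pf Let $V$ be the merged lift and $P=W^{-1}(h)$. Call an irrational $\alpha\in S(V)$ {\it allowed} if $P$ is a strip section of slope $\alpha$. Cutting the merged interval just below and just above $P$ then gives a function $W_\alpha$ with image $c(W)$. All $k$ intervals are visited, since by Theorem \ref{t:rigid} this word cannot come from fewer intervals. So the twins are exactly the $W_\alpha$.

If $|P|=1$, every irrational slope in $S(V)$ is allowed. The lift $W_\alpha$ changes only at fractions where $P$ is not alone in its cluster, and it changes by an $h$-move.

Let $|P|\ge2$ and $W_\alpha\ne W_{\alpha'}$. Then some point switches. By Lemma \ref{l:switch}, $P$ has a single gap vector $(p,a)$, and $a/p$ lies between $\alpha$ and $\alpha'$. By the same lemma, allowed slopes on one side of $a/p$ all give the same twin. Irrational slopes close to $a/p$ are allowed. So there are exactly two twins, and they are related by an $h$-move. \eop

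\section{Final computations}\label{s:final}
{\sc Proof of Theorem \ref{t:exact}.}
To build a progressive word whose progression has difference $d$ and $t+1$ terms, we choose the letter $a$, the direction, the first position, and a division of the progression into $k-1$ nonempty blocks. This gives $2k(n-dt)\binom t{k-2}$ words. The formula for $g_k$ now follows from Lemma \ref{l:count} and Theorem \ref{t:prog}, since the terms with $d\le2$ vanish; for $n=1$ it is trivial. Unvisited intervals can be removed or inserted freely, so $f_k=\sum_{j=1}^k\binom kjg_j$, with $g_1=1$ and $g_2=f_2-2$. \eop

Write $x_+=\max(x,0)$ and
\[
\Phi(x)=\sum_{p\le x}\varphi(p)=3x^2/\pi^2+O(x\log2x).
\]
In this notation, Theorem 1 of \cite{fj} states that, for $n\ge4$,
\begin{align*}
f_2(n)={}&n^2+n+2+\sum_{p=3}^{n-1}\varphi(p)\left(\binom n2-\binom p2\right)
-\sum_{i=0}^{n-1}\Phi(\max(i,n-1-i))\\
&-\sum_{d=3}^{n-1}\Big(2(\varphi(d)-1)\sum_{t\ge1}(n-dt)_+-\varphi(d)\min(d,n-d)\Big).
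\end{align*}
The sum over $i$ equals $\sum_{d<n}\varphi(d)\min(n,2n-2d)$. Since $\min(n,2n-2d)-\min(d,n-d)=n-d$, we obtain \eqref{e:f2}. For $n\le3$, both sides of \eqref{e:f2} equal $2^n$.

\medskip
\noindent{\sc Proof of Theorem \ref{t:asym}.}
For $m\ge1$, put
\[
\Delta_m(x)=\sum_{p\le x}\varphi(p)(x^m-p^m)-\frac{3m\,x^{m+2}}{\pi^2(m+2)} .
\]
This function is continuous, with derivative $mx^{m-1}(\Phi(x)-3x^2/\pi^2)$ off the integers. So $\Delta_m(x)=O(x^{m+1}\log x)$. We first prove that
\begin{equation}\label{e:rho}
\rho_c(n)=\frac{\Delta_k(n)}{(k-1)!\,|G(c)|}+O(n^k\log n).
\end{equation}
For $k=2$, this follows from \eqref{e:f2}, because $|G(c)|=2$ and $\sum_{dt<n}\varphi(d)(n-dt)=\sum_{m<n}m(n-m)=(n^3-n)/6$.

Let $k\ge3$. Expanding the binomial coefficients in Lemma \ref{l:count} gives
\begin{equation}\label{e:L}
L_k(n)=A_kn^{k+2}-\frac{3\binom k2n^{k+1}}{\pi^2(k+1)(k-2)!}
+\frac{\Delta_k(n)}{(k-1)!}+O(n^k\log n).
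\end{equation}
Let $R_c$ be the set of images $c(W)$ of $k$-lifts. We claim that
\begin{equation}\label{e:R}
|G(c)|\,|R_c|=L_k(n)-\frac{6r(c)(1+\zeta(k))}{\pi^2k(k+1)(k-2)!}\,n^{k+1}+O(n^k\log n).
\end{equation}
For $k=3$, we have $|G(c)|=1$ and $r(c)=0$, and the second sum in the formula for $g_3$ is $O(\sum_{d<n}dn(n/d)^2)=O(n^3\log n)$.

For $k\ge4$, call a lift {\it initial} if it does not follow another lift by an $h$-move with $h$ free. Consider a fibre of $W\mapsto c(W)$ containing a good lift. By Theorem \ref{t:rigid} and Lemma \ref{l:chain}, it equals $\bigcup_{\gamma\in G(c)}\gamma T$, where $T$ is a chain, possibly of one element. Let $J$ be the closure of the set of slopes of $T$; it is an interval. Each $\gamma T$ is a chain lying over $J$ or $1-J$, and only its leftmost member can be initial.

If $1/2\notin J$, then $J$ and $1-J$ are disjoint, so these leftmost members are all initial. They are distinct because $D_k$ acts freely. The fibre then has exactly $|G(c)|$ initial lifts. If $1/2\in J$, the fibre contains a lift from a Farey interval adjacent to $1/2$, and there are only $O(n^k)$ such fibres. The fibres without good lifts contain $O(n^k\log n)$ lifts in total. Hence
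\[
|G(c)|\,|R_c|=L_k(n)-E+O(n^k\log n),
\]
where $E$ is the number of non-initial lifts.

At a fraction $a/p$, the number of choices for the content of $I_h$ in a move is
\[
\nu(p)=n-p+\sum_{t\ge1}(n-tp)_+=O(n^2/p).
\]
The other boundaries can be placed in at most $\binom p{k-2}$ ways. The $\binom{p-2}{k-2}$ placements avoiding the two gaps next to the chosen cluster always give a move. For these, $W^+$ determines all the choices: $a/p=\inf S(W^+)$, only one cluster is split, and $h$ is the only residue confined to that cluster. Both binomial coefficients are $p^{k-2}/(k-2)!+O(p^{k-3})$, so
\[
E=\frac{r(c)}{(k-2)!}\sum_{p<n}\varphi(p)p^{k-2}\nu(p)+O(n^k).
\]
Partial summation gives
\[
\sum_{p\le x}\varphi(p)p^{k-2}(x-p)=\frac{6x^{k+1}}{\pi^2k(k+1)}+O(x^k\log2x).
\]
Using this with $x=n$, and with $x=n/t$ and weight $t$ for $1\le t\le n$, we get \eqref{e:R}.

Now we add the words which leave an interval unvisited. Codings of at most $k-2$ intervals give $O(n^k)$ words, and equivalent codings give the same words. So
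\[
f_c(n)=\Big|R_c\cup\bigcup_{c'\in\partial c}R_{c'}\Big|+O(n^k).
\]
Any two sets in this union share $O(n^k\log n)$ words. This follows from Theorem \ref{t:rigid} if one of the two codings has at least four intervals; otherwise the codings use different sets of letters. By \eqref{e:R}, or by \eqref{e:f2} if $k=3$, we have $|R_{c'}|=A_{k-1}n^{k+1}/|G(c')|+O(n^k\log n)$. Together with \eqref{e:L} and \eqref{e:R}, this proves \eqref{e:rho}.

Finally we estimate $\Delta_k$ by the classical contour argument, as Akiyama \cite{aki} did for $\Delta_1$. The bounds on $\zeta$ can be found in \cite{tit}. Mellin inversion gives
\[
\sum_{p\le x}\varphi(p)(x^k-p^k)=\frac1{2\pi i}\int_{\Re s=3}H(s)x^{s+k}\,ds,
\qquad H(s)=\frac{k\,\zeta(s-1)}{s(s+k)\zeta(s)} .
\]
The residue at $s=2$ is the term subtracted in $\Delta_k$. Write $y=|\Im s|$. For $1\le\Re s\le3$ and large $y$, we have $H(s)=O(y^{-3/2}\log^8y)$. Moving the contour to $\Re s=1$ and applying the Riemann--Lebesgue lemma, we get $\Delta_k(x)=o(x^{k+1})$.

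If $\Theta+\varepsilon<1$, then for $\Re s\ge\Theta+\varepsilon$ and large $y$ we have $\zeta(s-1)=O(y^{1-\varepsilon})$ and $1/\zeta(s)=O(y^{\varepsilon/2})$. The latter is Littlewood's bound \cite[\S14.2]{tit}, whose proof applies to any zero-free half-plane. Moving the contour to $\Re s=\Theta+\varepsilon$ gives $\Delta_k(x)=O(x^{k+\Theta+\varepsilon})$. By \eqref{e:rho}, both upper bounds pass to $\rho_c$.

Conversely, suppose that $\rho_c(n)=O(n^{k+\theta})$ with $0<\theta<1$. By \eqref{e:rho} and the formula for the derivative, $\Delta_k(x)=O(x^{k+\theta})$ for real $x$. Then
\[
\int_1^\infty\Delta_k(x)x^{-s-k-1}\,dx=H(s)-\frac{3k}{\pi^2(k+2)(s-2)}
\]
is holomorphic for $\Re s>\theta$. Since $\zeta(s-1)\ne0$ for $0<\Re s<1$, every nontrivial zero of $\zeta$ is a pole of $H$. Hence $\Theta\le\theta$, and the theorem follows. \eop

\end{document}
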